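\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{\bf Automorphic forms from invariants of\\ semistable objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

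\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a K3 surface or an abelian surface of Picard number $\rho$. D.~Joyce proposed that the series $\sum_{\alpha}J^{\alpha}/Z(\alpha)^k$, formed from the motivic invariants counting semistable objects on $X$, should be an automorphic function on the space of stability conditions. We prove this for the Hodge--Deligne realization of $J^{\alpha}$: the series converges absolutely, coefficient by coefficient, exactly when $k>\rho+2$. We then show that the resulting functions determine a very general central charge up to isometry. On the stringy K\"ahler moduli space they generate a ring whose normalization is the whole ring of modular forms for the Mukai lattice.
\end{abstract}

\section{Introduction}
This paper takes up a problem raised by D.~Joyce~\cite[Section 6.4]{Joy}, which was the motivation for Y.~Toda's work~\cite{Toda}. The problem is to obtain automorphic functions by counting semistable objects in a derived category, and to compare them with the classical ones.

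\subsection{Stability conditions and counting invariants}
Let $X$ be a projective K3 surface or an abelian surface over $\C$, of Picard number $\rho$. Its numerical Grothendieck group $N$, with the Mukai pairing, is an even lattice of signature $(2,\rho)$. Bridgeland~\cite{Br} constructed a connected component $\Stab^{\ast}(X)$ of the space of stability conditions on $D(X)$, and showed that the central charge gives a covering map
\[
\Stab^{\ast}(X)\longrightarrow \pP_0^+\subset N_{\C}.
\]
Toda defined invariants $J^{\alpha}$ counting the semistable objects of class $\alpha\in N$, and proved Joyce's conjecture that they are independent of the stability condition. It follows formally that the series
\begin{align}\label{series}
F_k(Z)=\sum_{\alpha\in N\setminus\{0\}}\frac{J^{\alpha}}{Z(\alpha)^k}
\end{align}
is invariant under the group $\Auteq^{\ast}D(X)$ of autoequivalences preserving $\Stab^{\ast}(X)$. The following was left open in~\cite{Joy}, \cite{Toda}.

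\begin{prob}\label{problem}
Does (\ref{series}) converge to a holomorphic function on $\Stab^{\ast}(X)$? If so, how is it related to classical automorphic forms, such as those of Borcherds~\cite{Bor}?
\end{prob}

\subsection{Convergence of Joyce's series}
As the motivic invariant we take the Hodge--Deligne polynomial $E(Y)\in\Z[x,y]$, and we put $l=E(\mathbb{A}^1)=xy$. Let $X^{[m]}$ be the Hilbert scheme of $m$ points, which is empty for $m<0$. For $n\in\Z$ and $d\ge1$ we set
\[
B_n=\begin{cases}E(X^{[n+1]}) & \text{if $X$ is a K3 surface,}\\
E(X\times X^{[n]}) & \text{if $X$ is an abelian surface,}\end{cases}
\]
\[
T_d(n)=\frac1d\cdot\frac{1-l}{1-l^d}\cdot l^{\,nd(d-1)}B_n(x^d,y^d).
\]
In Section~\ref{sec:formula} we deduce from the $\chi$-independence theorem of~\cite{DHKSV} that for every $\alpha\neq0$,
\begin{align}\label{formula}
J^{\alpha}=\sum_{d\ge1,\ \alpha/d\in N}T_d\bigl(\alpha^2/2d^2\bigr).
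\end{align}

One cannot expect convergence after taking Euler numbers. On a K3 surface the class $\alpha=(1,0,-n)$ has $|Z(\alpha)|=O(n)$, while the Euler number of $X^{[n+1]}$ grows faster than any power of $n$. We therefore expand in increasing powers of $l$, write $J^{\alpha}=\sum_{p,q\in\Z}J^{\alpha}_{p,q}x^py^q$, and consider
\begin{align}\label{coeff}
F_k^{p,q}(Z)=\sum_{\alpha\neq0,\ J^{\alpha}_{p,q}\neq0}\frac{J^{\alpha}_{p,q}}{Z(\alpha)^k}.
\end{align}
Let $\Gamma=O^+(N)$ be the group of isometries of $N$ which preserve the orientation of positive planes. It contains the image of $\Auteq^{\ast}D(X)$.

\begin{thm}{\bf [Theorem~\ref{conv}, Proposition~\ref{indep}]}\label{main1}
Let $k$ be an even integer. The series (\ref{coeff}) converge absolutely for all $p,q$ if and only if $k>\rho+2$. In that case they are holomorphic functions on $\Stab^{\ast}(X)$, homogeneous of degree $-k$ in $Z$ and invariant under $\Auteq^{\ast}D(X)$. For each such $k$ they span an infinite dimensional space.
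\end{thm}
For odd $k$ the terms $\pm\alpha$ cancel. We call the functions $F_k^{p,q}$, for even $k>\rho+2$, the \emph{Joyce functions} of $X$.

\subsection{Comparison with classical automorphic forms}
The set $\pP_0^+$ is a hyperplane complement in a domain $\pP^+$, recalled in Section~\ref{sec:gen}. The classical theory lives on the cone
\[
\cC=\{Z\in\pP^+\mid (Z,Z)=0\}.
\]
The preimage of $\cC$ in $\Stab^{\ast}(X)$, divided by $\C$ and by autoequivalences, is Bridgeland's model of the stringy K\"ahler moduli space. Let $M(\Gamma)$ be the graded ring of modular forms for $\Gamma$, regarded as functions on $\cC$. Let $\rR(X)$ be the $\C$-algebra generated by the restrictions to $\cC$ of those Joyce functions which extend holomorphically to $\pP^+$.

\begin{thm}{\bf [Propositions~\ref{boundary} and~\ref{torelli}, Theorem~\ref{ring}]}\label{main2}

(i) If $X$ is a K3 surface, then $F_k^{-2,-2}$ has a pole of order $k$ along every hyperplane of $\pP^+\setminus\pP_0^+$. These poles accumulate along the real hypersurface which bounds $\pP^+$.

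(ii) Let $Z,Z'\in\pP_0^+$, and assume that $Z$ is injective on $N$. Then all Joyce functions take the same values at $Z$ and $Z'$ if and only if $Z'\in\Gamma\cdot Z$.

(iii) The ring $\rR(X)$ is finitely generated, and its normalization is $M(\Gamma)$.
\end{thm}

Thus the counting invariants recover the Baily--Borel compactification of $\Gamma\backslash\cC/\C^{\ast}$ as an algebraic variety, and every holomorphic Borcherds product for $N$ is integral over $\rR(X)$.

\subsection{Related work and scope}
The Euler number version of (\ref{formula}) is due to Maulik and Thomas~\cite{MT}. The substance of its Hodge theoretic version is in the work of Davison, Hennecart and Schlegel Mejia~\cite{DHS1}, \cite{DHS2}, and of Davison, Hennecart, Kinjo, Schiffmann and Vasserot~\cite{DHKSV}. The latter authors treat one dimensional sheaves and expect the general case to follow by deformation. Section~\ref{sec:formula} only carries out that reduction.

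Sums over the vectors of a fixed square are classical on the cone $\cC$; see Zagier~\cite{Zag} and Oda~\cite{Oda}. The proof of Theorem~\ref{main2} (iii) follows the method of Siegel and Baily~\cite{Bai} for Eisenstein series. What we add is the convergence of Joyce's series on the whole of $\Stab^{\ast}(X)$, and the extraction of these classical sums from it.

Our answer to Problem~\ref{problem} has two limitations. We do not show that (\ref{series}) itself has a product expansion. We also prove nothing for Calabi--Yau threefolds, where the invariants jump across walls.

\subsection*{Convention}
We work over $\C$ and identify classes in $N$ with Mukai vectors. We identify $N_{\C}$ with its dual, so that $Z(\alpha)=(Z,\alpha)$. We write $\|\cdot\|$ for a Euclidean norm on $N_{\R}$.

\section{Generalities on stability conditions and modular forms}\label{sec:gen}

\subsection{The period domain}
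Let $\pP\subset N_{\C}$ be the set of vectors whose real and imaginary parts span a positive definite plane. Let $\pP^+$ be the connected component containing $\exp(i\omega)$ for $\omega$ ample. For $n\ge0$ put
\[
N_n=\{\alpha\in N\setminus\{0\}\mid\alpha^2=2n\}.
\]
We define $N_{-1}$ in the same way for a K3 surface, and put $N_{-1}=\emptyset$ for an abelian surface. Then
\[
\pP_0^+=\pP^+\setminus\bigcup_{\delta\in N_{-1}}\delta^{\perp}.
\]
The next estimate is essentially contained in~\cite[Section 8]{Br}.

\begin{lem}\label{norm}
Let $\mathfrak{B}\subset\pP^+$ be compact. There is $c>0$ such that
\[
|Z(\alpha)|\ge c\|\alpha\|\qquad(Z\in\mathfrak{B})
\]
for all $\alpha\in N_{\R}$ with $\alpha^2\ge0$, and for all but finitely many $\alpha\in N_{-1}$. If $\mathfrak{B}\subset\pP_0^+$, no exceptions are needed.
\end{lem}
\begin{proof}
Let $\alpha_+$ be the orthogonal projection of $\alpha$ to the positive plane of $Z$. The form $2\alpha_+^2-\alpha^2$ is positive definite on $N_{\R}$, and $|Z(\alpha)|^2$ is a positive definite form in $\alpha_+$. Both vary continuously with $Z$. Hence there is $C>0$ with
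\[
\|\alpha\|^2\le C\bigl(|Z(\alpha)|^2+\max\{0,-\alpha^2\}\bigr)\qquad(Z\in\mathfrak{B}).
\]
This gives the first statement. If $\mathfrak{B}\subset\pP_0^+$, the finitely many remaining functions $Z(\alpha)$ do not vanish on $\mathfrak{B}$, and we decrease $c$.
\end{proof}

\subsection{Invariants counting semistable objects}
Take $\sigma\in\Stab^{\ast}(X)$ with central charge $Z$, and suppose $Z(\alpha)\in\R_{>0}e^{i\pi\phi}$. Let $I^{\alpha}(\sigma)\in\Q(x,y)$ be the Hodge--Deligne series of the stack of $\sigma$-semistable objects of class $\alpha$ and phase $\phi$. One defines
\begin{align}\label{defJ}
J^{\alpha}(\sigma)=(l-1)\sum_{\alpha_1+\cdots+\alpha_r=\alpha}\frac{(-1)^{r-1}}{r}\,
l^{\sum_{i<j}(\alpha_i,\alpha_j)}\prod_{i=1}^rI^{\alpha_i}(\sigma),
\end{align}
where the $\alpha_i$ are classes of semistable objects of phase $\phi$. If $Z(\alpha)=0$ one puts $J^{\alpha}(\sigma)=0$. For an ample divisor $\omega$, the same formula with Gieseker semistable sheaves of a fixed reduced Hilbert polynomial defines $\hat J^{\alpha}(\omega)$.

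\begin{thm}{\bf \cite[Theorem 1.2]{Toda}}\label{toda}
The invariant $J^{\alpha}=J^{\alpha}(\sigma)$ is independent of $\sigma\in\Stab^{\ast}(X)$. If $\alpha$ is the class of a sheaf, then $J^{\alpha}=\hat J^{\alpha}(\omega)$ for every $\omega$.
\end{thm}

\subsection{Modular forms}
Let $I\subset N$ be a non-zero primitive isotropic sublattice. Choose an isotropic subspace $I'\subset N_{\R}$ dual to $I_{\R}$, and let $W$ be the orthogonal complement of $I_{\R}\oplus I'$. For $t\ge1$, let $g_t$ be the isometry acting on $I_{\R}$, $W$, $I'$ by $t^{-1}$, $1$, $t$ respectively. For $Z\in\cC$ put $Z_t=t\cdot Z\circ g_t\in\cC$. For example, if $I$ is spanned by the class of a point and $I'$ by $(1,0,0)$, then $\exp(\tau)_t=\exp(t\tau)$.

\begin{defi}
A \emph{modular form of weight $k$} is a $\Gamma$-invariant holomorphic function $f$ on $\cC$, homogeneous of degree $-k$, such that for every $I$ the limit
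\[
f_I(Z)=\lim_{t\to\infty}f(Z_t)
\]
exists locally uniformly.
\end{defi}
The last condition is holomorphy at the cusps. It is automatic for $\rho\ge3$.

\begin{thm}{\bf \cite{BB}}\label{bb}
The ring $M(\Gamma)$ is a finitely generated normal domain, and $\Gamma\backslash\cC$ is a dense Zariski open subset of $\Spec M(\Gamma)$. Apart from the vertex, every other closed point is given by $f\mapsto f_I(Z)$ for some $I$ and $Z\in\cC$.
\end{thm}

\section{Computation of the invariants}\label{sec:formula}

\subsection{Results on moduli of sheaves}
Let $\beta\in N$ be primitive with $\beta^2=2n$. Assume either that $\beta$ has positive rank, or that $\rho=1$ and $\beta$ has rank zero and ample first Chern class. Fix $m_0\ge1$ and a polarization $\omega$ which is general for $m_0\beta$. Then for $m\le m_0$, the stable factors of a semistable sheaf of class $m\beta$ have classes in $\Z\beta$. Write $\mM_{m\beta}$ for the moduli stack and $M_{m\beta}$ for the moduli space of such sheaves, and put
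\[
A_{\beta}(t)=1+\sum_{m\ge1}l^{-m^2n}E(\mM_{m\beta})\,t^m.
\]
All identities involving $A_{\beta}$ are understood modulo $t^{m_0+1}$. As usual,
\[
\Exp f(x,y,t)=\exp\sum_{d\ge1}\frac1d f(x^d,y^d,t^d).
\]
We use the following three results.

\begin{thm}{\bf \cite{DHS1}, \cite{DHS2}}\label{dhs}
Suppose $n\ge0$. Then
\[
A_{\beta}(t)=\Exp\Bigl(\sum_{m\ge1}\frac{l^{-m^2n}\,b(m\beta)}{l-1}\,t^m\Bigr).
\]
Here $b(\alpha)$ is the Hodge--Deligne polynomial of the BPS cohomology of class $\alpha$, normalized so that $b(\beta)=E(M_{\beta})$. If $n=0$, then $b(m\beta)=b(\beta)$. If $n>0$, the BPS cohomology is the free Lie algebra on the intersection cohomology of the spaces $M_{j\beta}$. In particular $b(m\beta)$ is then determined by the intersection Hodge numbers of $M_{j\beta}$ for $j\le m$.
\end{thm}

\begin{thm}{\bf \cite{PR}}\label{pr}
Fix $m\ge1$ and $n\ge1$. The spaces $M_{m\beta}$ with $\beta^2=2n$, for all K3 surfaces, are connected by locally trivial projective deformations. The same holds for abelian surfaces.
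\end{thm}

\begin{thm}{\bf \cite{DHKSV}}\label{chi}
For an effective curve class $D$, the BPS cohomology of class $(0,D,s)$, with its Hodge structure, is independent of $s\in\Z$.
\end{thm}

We also use the results of Mukai and Yoshioka; see~\cite{Yos}. The space $M_{\beta}$ is a point if $X$ is a K3 surface and $n=-1$, and a surface of the same type as $X$ if $n=0$. For $n>0$ it is deformation equivalent to $X^{[n+1]}$ in the K3 case, and to $\hat X\times X^{[n]}$ in the abelian case. It is empty otherwise. Thus $E(M_{\beta})=B_n$ in all cases.

\subsection{The multiple cover formula}
\begin{prop}\label{closed}
The formula (\ref{formula}) holds for every non-zero $\alpha\in N$.
\end{prop}
\begin{proof}
Write $\alpha=m_0\beta$ with $\beta$ primitive and $\beta^2=2n$. We divide the proof into two steps.

\begin{step}
It is enough to show that for $\beta$ of positive rank,
\begin{align}\label{goal}
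A_{\beta}(t)=\Exp\Bigl(\sum_{m\ge1}\frac{l^{-m^2n}B_{m^2n}}{l-1}\,t^m\Bigr).
\end{align}
\end{step}
If $\beta$ has rank zero, we tensor with a line bundle to make its last component non-zero. We then apply the spherical twist by $\mathcal{O}_X$ in the K3 case, or the Fourier--Mukai transform to $\hat X$ in the abelian case. After a shift, the rank becomes positive. These equivalences respect the components $\Stab^{\ast}$; see~\cite{Br}, \cite{HMS}. So by Theorem~\ref{toda} we may assume that $\beta$ has positive rank, and that $J^{m\beta}=\hat J^{m\beta}(\omega)$.

Since $2\sum_{i<j}(\alpha_i,\alpha_j)=(\sum\alpha_i)^2-\sum\alpha_i^2$, the definition (\ref{defJ}) reads
\[
\sum_{m\ge1}\frac{l^{-m^2n}J^{m\beta}}{l-1}\,t^m=\log A_{\beta}(t).
\]
Substituting (\ref{goal}) and comparing the coefficients of $t^{m_0}$ gives (\ref{formula}).

\begin{step}
The formula (\ref{goal}) holds.
\end{step}
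The class of a stable sheaf has square at least $-2$, and at least $0$ on an abelian surface. If $\beta^2$ is below this bound, both sides of (\ref{goal}) are $1$. If $X$ is a K3 surface and $n=-1$, every semistable sheaf of class $m\beta$ is a direct sum of copies of one rigid sheaf. Then (\ref{goal}) is Euler's identity
\[
\sum_{m\ge0}\frac{l^{m^2}t^m}{E(\mathrm{GL}_m)}=\Exp\Bigl(\frac{lt}{l-1}\Bigr).
\]
The case $n=0$ is contained in Theorem~\ref{dhs}.

Suppose $n>0$. In a locally trivial projective family, the intersection cohomology of the fibers forms a variation of Hodge structure. By Theorems~\ref{dhs} and~\ref{pr}, the polynomial $b(m\beta)$ therefore depends only on $m$, $n$ and the type of $X$. We compute it on a surface of Picard number one whose ample generator $H$ has $H^2=2n$, with $\beta=(0,H,1)$. The class $(0,mH,1)$ is primitive, so Theorem~\ref{chi} gives
\[
b(m\beta)=b(0,mH,1)=E(M_{(0,mH,1)})=B_{m^2n}.\qedhere
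\]
\end{proof}

\section{Convergence of Joyce's series}

\subsection{Boundedness of the coefficients}
Let $T_d^{p,q}(n)$ be the coefficient of $x^py^q$ in $T_d(n)$.

\begin{lem}\label{bound}
For each $(p,q)$ there is $C>0$ with $|T_d^{p,q}(n)|\le C/d$ for all $n$ and $d$.
\end{lem}
\begin{proof}
The formula of G\"ottsche and Soergel~\cite{GS} is
\begin{align}\label{gs}
\sum_{m\ge0}E(X^{[m]})t^m=\prod_{a\ge1}\prod_{i,j}
\bigl(1-x^{i+a-1}y^{j+a-1}t^a\bigr)^{-(-1)^{i+j}h^{i,j}(X)}.
\end{align}
Multiplication by $1-t$ removes the factor with $a=1$ and $i=j=0$. In each remaining factor, the monomial has degree at least $a$ in $x,y$. Hence $E(X^{[m]})-E(X^{[m-1]})$ has no terms of degree less than $m$. It follows that each coefficient of $B_n$ is eventually constant in $n$.

The coefficients of $(1-l)/(1-l^d)$ are $0$ or $\pm1$. For $n\ge0$, the number $d\,|T_d^{p,q}(n)|$ is therefore at most the sum of the absolute values of the coefficients of $x^iy^j$ in $B_n$ with $i\le p$ and $j\le q$. This is bounded in $n$. For $n<0$ we have $B_n\in\{0,1\}$, and the bound is clear.
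\end{proof}

\subsection{Convergence and automorphy}
For even $k>\rho+2$ and $n\ge-1$, put
\[
\Omega_{n,k}(Z)=\sum_{\beta\in N_n}Z(\beta)^{-k}.
\]

\begin{thm}\label{conv}
Let $k$ be even. If $k>\rho+2$, the series $F_k^{p,q}$ converges absolutely and locally uniformly on $\pP_0^+$. It is $\Gamma$-invariant, and
\begin{align}\label{expand}
F_k^{p,q}=\sum_{n\ge-1}c_n\,\Omega_{n,k},\qquad c_n=\sum_{d\ge1}d^{-k}\,T_d^{p,q}(n),
\end{align}
where the sequence $c_n$ is bounded. If $k\le\rho+2$, the series $F_k^{0,0}$ converges absolutely at no point.
\end{thm}
\begin{proof}
Let $\mathfrak{B}\subset\pP_0^+$ be compact. Insert (\ref{formula}) into (\ref{coeff}) and write $\alpha=d\beta$. By Lemmas~\ref{norm} and~\ref{bound}, the resulting double series is dominated on $\mathfrak{B}$ by a constant multiple of
\[
\sum_{d\ge1}d^{-k-1}\sum_{\beta\in N\setminus\{0\}}\|\beta\|^{-k}.
\]
This is finite when $k$ exceeds the rank $\rho+2$ of $N$. Rearranging gives (\ref{expand}). The $c_n$ are bounded by Lemma~\ref{bound}, and each $N_n$ is preserved by $\Gamma$.

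For the last statement, note that $J^{\alpha}_{0,0}=1$ whenever $\alpha$ is primitive and $\alpha^2>0$. These vectors have positive density in $N$, and $|Z(\alpha)|=O(\|\alpha\|)$. So their contribution diverges absolutely for $k\le\rho+2$.
\end{proof}

\begin{rmk}\label{poles}
The same estimate shows that $\sum_{n\ge0}a_n\Omega_{n,k}$ is holomorphic on all of $\pP^+$ for every bounded sequence $a_n$. It also shows that $\Omega_{-1,k}$ is meromorphic on $\pP^+$. Its polar part at a general point of $\delta^{\perp}$ is $2Z(\delta)^{-k}$, because the only elements of $N_{-1}$ proportional to $\delta$ are $\pm\delta$.
\end{rmk}

\subsection{The span of the Joyce functions}
The sum (\ref{expand}) usually has infinitely many terms. Nevertheless it can be inverted by finite sums.

\begin{lem}\label{invert}
Each $\Omega_{n,k}$ with $n\ge0$ is a finite linear combination of Joyce functions of weight $k$ which are holomorphic on $\pP^+$. If $X$ is a K3 surface, we also have
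\[
F_k^{-2,-2}=(2^{-k-1}-3^{-k-1})\,\Omega_{-1,k}.
\]
\end{lem}
\begin{proof}
For $n\ge1$ and $d\ge2$, the series $T_d(n)$ is divisible by $l$. So these terms do not contribute to $F_k^{p,0}$.

Let $X$ be a K3 surface. By (\ref{gs}) we have $B_n(x,0)=1+x^2+\cdots+x^{2n+2}$. The series $T_d(0)$ becomes $(1+x^{2d})/d$ at $y=0$, and $T_d(-1)$ involves only powers of $l$. Hence for $j\ge1$,
\[
F_k^{2j,0}=j^{-k-1}\Omega_{0,k}+\sum_{n\ge\max\{1,\,j-1\}}\Omega_{n,k}.
\]
These functions are holomorphic on $\pP^+$. We obtain
\[
F_k^{2,0}-F_k^{4,0}=(1-2^{-k-1})\,\Omega_{0,k}.
\]
For $j\ge2$, the difference $F_k^{2j,0}-F_k^{2j+2,0}$ is $\Omega_{j-1,k}$ plus a multiple of $\Omega_{0,k}$. This proves the first statement.

Negative powers of $l$ occur only in
\[
T_d(-1)=\frac1d\,l^{-d(d-1)}\sum_{j\ge0}(l^{dj}-l^{dj+1}),\qquad d\ge2.
\]
The coefficient of $l^{-2}$ is $1/2$ for $d=2$, is $-1/3$ for $d=3$, and vanishes otherwise. This proves the second statement.

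Let $X$ be an abelian surface. Then $\pP_0^+=\pP^+$. By (\ref{gs}) we have $B_0(x,0)=(1-x)^2$, and $B_n(x,0)=(1-x)^4(1+x^2+\cdots+x^{2n-2})$ for $n\ge1$. Therefore
\[
\frac{\sum_{p\ge0}F_k^{p,0}x^p}{(1-x)^4}
=\Omega_{0,k}\sum_{d\ge1}\frac{(1-x^d)^2}{d^{k+1}(1-x)^4}+\sum_{j\ge0}x^{2j}\sum_{n>j}\Omega_{n,k}.
\]
Each coefficient on the left is a finite combination of Joyce functions. The coefficient of $x$ on the right is $(4\zeta(k+1)-2)\,\Omega_{0,k}$, which gives $\Omega_{0,k}$. The differences of consecutive even coefficients then give the other $\Omega_{n,k}$.
\end{proof}

\begin{prop}\label{indep}
For a fixed $k$, the functions $\Omega_{n,k}$ with $n\ge1$ are linearly independent on $\pP^+$. In particular the Joyce functions of weight $k$ span an infinite dimensional space.
\end{prop}
\begin{proof}
Suppose that $\sum_{n=1}^ra_n\Omega_{n,k}=0$ with $a_r\neq0$. Differentiating in $Z$, we find that for every homogeneous polynomial $P$ on $N_{\C}$,
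\begin{align}\label{diff}
\sum_{n=1}^ra_n\sum_{\alpha\in N_n}\frac{P(\alpha)}{Z(\alpha)^{k+\deg P}}=0.
\end{align}
Take the primitive vector $\beta=(1,0,-r)\in N_r$, and choose $Z\in\pP^+$ with $Z(\beta)=1$. Consider the quadratic form on $N_{\R}$,
\[
Q(\alpha)=(\Ree Z(\alpha))^2-\varepsilon\,\|\alpha-(\Ree Z(\alpha))\beta\|^2.
\]
By Lemma~\ref{norm} we can choose $\varepsilon>0$ so that the subtracted term is at most $|Z(\alpha)|^2/2$ whenever $\alpha^2\ge0$. For such $\alpha$ we have $|Q(\alpha)|<|Z(\alpha)|^2$ if $\alpha\notin\R\beta$, and $Q(\alpha)=Z(\alpha)^2$ if $\alpha\in\R\beta$.

Now put $P=Q^j$ in (\ref{diff}) and let $j\to\infty$. By dominated convergence only the terms $\alpha=\pm\beta$ survive. Thus $2a_r=0$, a contradiction.
\end{proof}

\subsection{Behavior near the boundary}
Let $\partial'\pP^+$ be the set of boundary points $Z$ of $\pP^+$ such that $\Ree Z$ and $\Imm Z$ span a plane with one dimensional radical. At such a point the Gram determinant of $\Ree Z$ and $\Imm Z$ has non-zero differential. So $\partial'\pP^+$ is a real hypersurface, and near it $\pP$ coincides with $\pP^+$.

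\begin{prop}\label{boundary}
Let $X$ be a K3 surface. Then $F_k^{-2,-2}$ has a pole of order $k$ along $\delta^{\perp}\cap\pP^+$ for every $\delta\in N_{-1}$. These poles accumulate at every point of $\partial'\pP^+$. Hence $F_k^{-2,-2}$ has no meromorphic continuation across any such point.
\end{prop}
\begin{proof}
The first statement follows from Lemma~\ref{invert} and Remark~\ref{poles}.

The set $N_{-1}$ is infinite, as it contains the classes of all line bundles. The limits of the lines $\R\delta$ with $\|\delta\|\to\infty$ therefore form a non-empty closed $\Gamma$-invariant set of isotropic lines. A lattice in a semisimple group acts minimally on its real flag varieties~\cite[Lemma 8.5]{Mos}. So every isotropic line is such a limit.

Take $Z\in\partial'\pP^+$, and write $Z=ae+bu$ with $a,b\in\C$ and real vectors satisfying $e^2=1$, $u^2=(e,u)=0$. Choose an isotropic vector $u'$ with $(u,u')=1$ and $(e,u')=0$. There are pairwise non-proportional $\delta_j\in N_{-1}$ and $u_j\in\R\delta_j$ with $u_j\to u$. Write $u_j^2=-\varepsilon_j$, so that $\varepsilon_j>0$ tends to zero. For large $j$ put
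\[
e_j=e-\frac{(e,u_j)}{(u',u_j)}\,u',\qquad w_j=u_j+\frac{\varepsilon_j}{(u',u_j)}\,u'.
\]
Both vectors are orthogonal to $\delta_j$. We have $e_j^2=1$, $w_j^2=\varepsilon_j$ and $(e_j,w_j)=0$. Thus $ae_j+bw_j$ lies in $\pP\cap\delta_j^{\perp}$ and tends to $Z$. Since the polar divisor of a meromorphic function is locally finite, there is no continuation across $Z$.
\end{proof}

\section{Comparison of Joyce functions and modular forms}

\subsection{Recovering the central charge}
\begin{lem}\label{power}
Let $(a_i)$ be a countable family of non-zero complex numbers with $\sum|a_i|^{m_0}<\infty$. Then the sums $\sum a_i^m$ for $m\ge m_0$ determine the family up to order. In particular, if the family is non-empty, these sums are not all zero.
\end{lem}
\begin{proof}
These sums are the Taylor coefficients at $s=0$ of the meromorphic function $\sum_ia_i^{m_0}/(1-a_is)$. Its residue at $s=1/a$ is $-a^{m_0-1}$ times the multiplicity of $a$ in the family.
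\end{proof}

Together with Lemma~\ref{invert} and Theorem~\ref{conv}, the following proves Theorem~\ref{main2} (ii).

\begin{prop}\label{torelli}
Let $Z,Z'\in\pP^+$, and assume that $Z$ is injective on $N$. Suppose that $\Omega_{n,k}(Z)=\Omega_{n,k}(Z')$ for all $n\ge0$ and all even $k>\rho+2$. Then $Z'=Z\circ g$ for some $g\in\Gamma$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{power} to the numbers $Z(\alpha)^{-2}$ with $\alpha\in N_n$. Since $N_n=-N_n$, we obtain $Z(N_n)=Z'(N_n)$ for every $n\ge0$.

The vectors of positive square generate $N$. Indeed if $w^2>0$, then $\alpha=(\alpha+mw)-mw$, and both terms have positive square for $m\gg0$. Hence $Z(N)=Z'(N)$. So $g=Z^{-1}\circ Z'$ is a surjective endomorphism of $N$, and therefore an automorphism.

By construction $g(N_n)=N_n$ for $n\ge0$. Thus the quadratic forms $\alpha^2$ and $(g\alpha)^2$ agree on the lattice points of an open cone, and $g$ is an isometry. It belongs to $\Gamma$ because $Z$ and $Z\circ g$ both lie in $\pP^+$.
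\end{proof}

\subsection{Values at the cusps}
\begin{lem}\label{cusp}
Let $(a_n)_{n\ge0}$ be a bounded sequence. Then $f=\sum_{n\ge0}a_n\Omega_{n,k}$ restricts to a modular form of weight $k$ on $\cC$, and
\[
f_I(Z)=a_0\sum_{\alpha\in I\setminus\{0\}}Z(\alpha)^{-k}.
\]
\end{lem}
\begin{proof}
Choose the norm so that $I_{\R}$, $W$ and $I'$ are perpendicular for it. Let $\alpha^2\ge0$. Then $(g_t\alpha)^2\ge0$, so Lemma~\ref{norm} gives, locally uniformly in $Z$,
\[
|Z_t(\alpha)|^2\ge c^2t^2\|g_t\alpha\|^2
=c^2\bigl(\|\alpha_I\|^2+t^2\|\alpha_W\|^2+t^4\|\alpha_{I'}\|^2\bigr).
\]
The right hand side is at least $c^2\|\alpha\|^2$, and it tends to infinity unless $\alpha\in I$. For $\alpha\in I$ we have $Z_t(\alpha)=Z(\alpha)$. The result follows by dominated convergence.
\end{proof}

\subsection{The ring generated by the Joyce functions}
\begin{thm}\label{ring}
The ring $\rR(X)$ is a finitely generated subring of $M(\Gamma)$, and $M(\Gamma)$ is its normalization.
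\end{thm}
\begin{proof}
By Remark~\ref{poles}, a Joyce function which is holomorphic on $\pP^+$ has no contribution from $n=-1$ in (\ref{expand}). So $\rR(X)\subset M(\Gamma)$ by Lemma~\ref{cusp}. By Lemma~\ref{invert}, the ring $\rR(X)$ contains $\Omega_{n,k}|_{\cC}$ for all $n\ge0$.

\setcounter{step}{0}
\begin{step}
The ring $M(\Gamma)$ is a finite $\rR(X)$-module.
\end{step}
The set $N_0$ contains the class of a point. So by Lemma~\ref{power}, the forms $\Omega_{0,k}$ have no common zero on $\cC$. By Lemmas~\ref{cusp} and~\ref{power}, the same is true of their boundary values $(\Omega_{0,k})_I$ for each $I$. By Theorem~\ref{bb}, their only common zero on $\Spec M(\Gamma)$ is the vertex.

Finitely many of them already have this property. By the graded Nakayama lemma, $M(\Gamma)$ is a finite module over the subring which these generate. The intermediate ring $\rR(X)$ is then finitely generated, and $M(\Gamma)$ is finite over it.

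\begin{step}
The finite morphism $\pi\colon\Spec M(\Gamma)\to\Spec\rR(X)$ has degree one.
\end{step}
The image under $\pi$ of the complement of $\Gamma\backslash\cC$ is a proper closed subset. So there is a dense Zariski open subset $U\subset\Spec\rR(X)$ over which $\pi$ is \'etale and all fibers lie in $\Gamma\backslash\cC$.

The cone $\cC$ is open in a non-degenerate quadric in at least three variables, so each $\alpha^{\perp}\cap\cC$ with $\alpha\neq0$ is nowhere dense. By Baire's theorem there is $Z\in\cC$ which maps to $U$ and is injective on $N$. By Proposition~\ref{torelli}, the fiber of $\pi$ through $Z$ is a single point. Hence $\pi$ is birational. Since $M(\Gamma)$ is normal, it is the normalization of $\rR(X)$.
\end{proof}

\begin{cor}
Every rational function on $\Gamma\backslash\cC/\C^{\ast}$ is a quotient of two polynomials in the Joyce functions. Every holomorphic modular form for a finite index subgroup of $\Gamma$, with a multiplier of finite order, is integral over $\rR(X)$. This applies in particular to holomorphic Borcherds products.
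\end{cor}
\begin{proof}
The first statement holds because $\rR(X)$ and $M(\Gamma)$ have the same field of fractions. For the second, a suitable power $f$ of the given form has trivial multiplier. It is a root of the polynomial $\prod(T-f')$, where $f'$ runs over the finitely many $\Gamma$-translates of $f$. The coefficients lie in $M(\Gamma)$, which is integral over $\rR(X)$.
\end{proof}

\end{document}
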